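\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\widetilde M}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fH}{\mathfrak H}
\newcommand{\tpa}{\widetilde\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A norm resolvent proof of the vanishing theorem]
{A norm resolvent proof of the semiclassical vanishing theorem in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

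\begin{abstract}
We give a short proof of a theorem of Kordyukov, Mathai and Shubin on magnetic
Schr\"odinger operators with Morse type potentials on covering spaces. It says
that spectral gaps open in the semiclassical limit, and that the spectral
projections become Murray--von Neumann equivalent to those of a sum of harmonic
oscillators, both in the stabilized twisted group $C^*$-algebra and in a smooth
subalgebra. We show that, after a unitary identification independent of the
coupling constant $\mu$, the two resolvents at one point below the spectrum
differ by $O(\mu^{1/2})$ in a weighted $\ell^1$ algebra. The equivalence is then
given by a power series.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $\M$ is the universal covering of a closed connected Riemannian
manifold $M$ of dimension $n\ge1$, and $\Gamma$ is the deck group. Let $\tE$ be
the lift to $\M$ of a Hermitian bundle of rank $k$, with an invariant Hermitian
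connection $\widetilde\nabla^{\mathcal E}$. Given a real $1$-form $\mathbf A$ on
$\M$ whose magnetic field $d\mathbf A$ is $\Gamma$-invariant, put
$\nabla=\widetilde\nabla^{\mathcal E}+i\mathbf A$. We study the operator
\[
H(\mu)=\mu\nabla^*\nabla+B+\mu^{-1}V\quad\text{in}\quad \fH=L^2(\M,\tE)
\]
for small $\mu>0$. Here $B$ and $V$ are smooth invariant self-adjoint
endomorphisms of $\tE$, and $V$ is of \emph{Morse type}: $V\ge0$, and at each
point $\bar x$ where $V$ is not invertible, $V(\bar x)=0$ and
$V(x)\ge c|x-\bar x|^2$ nearby, with $c>0$. The zeros of $V$ form finitely many
orbits, represented by $\bar x_1,\dots,\bar x_N$, and we assume $N\ge1$. The
operator $H(\mu)$ commutes with a projective action of $\Gamma$, whose
multiplier is denoted by $\sigma$.

Fix coordinates centered at each $\bar x_j$ and an orthonormal frame of $\tE$
near it, and let $V_j$ be the quadratic Taylor polynomial of $V$ at $\bar x_j$.
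The \emph{model operator} in $\fH_K=L^2(\R^n,\C^k)^N$ is
\[
K(\mu)=\bigoplus_{j=1}^N K_j(\mu),\qquad
K_j(\mu)=-\mu\sum_{p,q}g^{pq}(\bar x_j)\partial_p\partial_q+B(\bar x_j)+\mu^{-1}V_j .
\]
The dilation $x=\mu^{1/2}y$ makes it unitarily equivalent to $K=K(1)$, which has
discrete spectrum. The two theorems below are due to Kordyukov, Mathai and
Shubin \cite[Theorems 1 and 2]{KMS}. Our purpose is to give a simpler proof.

\begin{mainthm}[Spectral gaps]\label{t:gaps}
If $[a,b]\cap\spec K=\emptyset$, then $[a,b]\cap\spec H(\mu)=\emptyset$ for all
small $\mu$. The number of gaps in $\spec H(\mu)$ tends to infinity as
$\mu\to0$.
\end{mainthm}

Let $\fA=C^*_r(\Gamma,\bar\sigma)\otimes\mathcal K(\fH_K)$, where
$C^*_r(\Gamma,\bar\sigma)$ is the reduced twisted group $C^*$-algebra and
$\mathcal K$ stands for the compact operators. A dense $*$-subalgebra of $\fA$
is \emph{smooth} if its unitization is stable under holomorphic functional
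calculus. Projections $P_0,P$ are \emph{Murray--von Neumann equivalent} in a
$*$-algebra if it contains an element $W$ with $W^*W=P_0$ and $WW^*=P$. Write
$E(\lambda)$ and $E^0(\lambda)$ for the spectral projections of $H(\mu)$ and
$K(\mu)$ on $(-\infty,\lambda]$.

\begin{mainthm}[Equivalence of projections and vanishing in $K$-theory]\label{t:main}
There is a $(\Gamma,\sigma)$-equivariant unitary
$U:\fH\to\ell^2(\Gamma)\otimes\fH_K$ with the following property. For each real
$\lambda\notin\spec K$ there is $\mu_0>0$ such that, for $0<\mu<\mu_0$:
\begin{enumerate}
\item The projections $UE(\lambda)U^*$ and $\id\otimes E^0(\lambda)$ lie in
$\fA$ and are Murray--von Neumann equivalent there. Hence they have the same
class in $K_0(\fA)\cong K_0(C^*_r(\Gamma,\bar\sigma))$, and
\[
[E(\lambda)]=0\quad\text{in}\quad
\widetilde K_0(C^*_r(\Gamma,\bar\sigma))=K_0(C^*_r(\Gamma,\bar\sigma))/\mathbb Z[1].
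\]
\item Both projections lie in the smooth subalgebra $\B(\Gamma,\sigma)\subset\fA$
of Section~\ref{s:smooth} and are Murray--von Neumann equivalent there. Hence
they have the same class in $K_0(\B(\Gamma,\sigma))$.
\end{enumerate}
\end{mainthm}

In \cite{KMS}, Theorem~\ref{t:main} is used to compute the $\Gamma$-trace of
$E(\lambda)$ and to show that its higher traces, among them the Hall
conductance, vanish. We do not repeat those deductions.

Our method is to put the two operators on the same Hilbert space. Near the
wells we identify $\fH$ with $\ell^2(\Gamma)\otimes\fH_K$ by means of the
coordinates. Away from the wells both resolvents are small, so any equivariant
identification will do. This gives a unitary $U_0$, independent of $\mu$. After
adding a constant to $B$, we prove that
\begin{equation}\label{e:key}
U_0H(\mu)^{-1}U_0^*-\id\otimes K(\mu)^{-1}=O(\mu^{1/2}).
\end{equation}
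In the operator norm this follows from Taylor's formula and one fixed cut-off
function, and it gives Theorem~\ref{t:gaps}. An integration by parts shows that
\eqref{e:key} also holds in a weighted $\ell^1$ algebra over $\Gamma$. In that
Banach algebra the spectral projections are close, hence equivalent, and one
partial isometry serves for both parts of Theorem~\ref{t:main}.

The harmonic approximation for finitely many wells is classical
\cite{CDS,Si,HS}. On coverings, gaps were obtained by variational methods in
\cite{Sh,MS}. The vanishing of the Hall conductance in the Euclidean plane is due
to Nakamura and Bellissard \cite{NB}. The proof in \cite{KMS} uses shrinking
cut-offs, IMS localization and a two-sided comparison of quadratic forms to
construct an intertwiner with closed range. It then needs a faithful trace to
produce the gaps, and heat kernel estimates to place the projections in the two
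algebras. These steps are not needed here, and \eqref{e:key} locates the
spectrum with error $O(\mu^{1/2})$, where that proof gives $O(\mu^{1/5})$.

The closest later work we know is that of Kordyukov and Manuilov \cite{KM}, who
prove an analogous equivalence in the Roe algebra for non-periodic wells; see
also \cite{HK}. They glue resolvents of Dirichlet problems inside and outside
the wells, using weighted estimates at energies in a spectral gap. This yields
exponentially small errors, which Theorem~\ref{t:main} does not require. We
estimate resolvents only below the spectrum, where positivity is available, and
use no boundary value problems.

The individual tools are known. The identity \eqref{e:gre} is a geometric
resolvent equation \cite{HiS}, inequality \eqref{e:agmon} comes from the method
of Combes--Thomas and Agmon \cite{CT,Ag}, and the formula for $W$ is that of
Sz.-Nagy and Kato \cite[Chapter I]{Ka}. Norm resolvent convergence in varying
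Hilbert spaces is treated in \cite{Po}. Shapiro and Weinstein \cite{SW} use such
convergence to compare topological indices in a tight-binding limit, and Mohsen
\cite{Mo} joins the Witten Laplacian to its model in one operator on a
$C^*$-module. From \cite{KMS} we take the algebraic setting, the algebra
$\B(\Gamma,\sigma)$, which is modeled on \cite{CM}, and the idea of testing
membership in $\fA$ and $\B(\Gamma,\sigma)$ by summability of coefficients. No
result of \cite{KMS} is assumed.

\section{Preliminaries}

\subsection{Positivity and a weighted inequality}
Adding a constant to $B$ shifts $H(\mu)$ and $K(\mu)$ by that constant. So we
assume from now on that
\[
B\ge2,\qquad 0<\mu\le1 .
\]
Then $H(\mu)\ge2$ and $K(\mu)\ge2$. Schr\"odinger operators with smooth
nonnegative matrix potentials on complete manifolds are essentially self-adjoint
on $C_c^\infty$ (see \cite{BMS}), and this applies to both operators. Until
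Section~\ref{s:smooth}, positive constants $c,C$ are independent of $\mu$.

For a bounded real Lipschitz function $\phi$ and $u\in C_c^\infty$, the Leibniz
rule gives
$\re\langle\nabla u,\nabla(e^{2\phi}u)\rangle
=|\nabla(e^\phi u)|^2-|d\phi|^2|e^\phi u|^2$. Therefore
\begin{equation}\label{e:agmon}
\re\,(H(\mu)u,e^{2\phi}u)\ge
\big((2+\mu^{-1}V-\mu|d\phi|^2)e^\phi u,\,e^\phi u\big).
\end{equation}
The same holds for $K_j(\mu)$, with $V_j$ in place of $V$. By approximation and
Fatou's lemma, these inequalities extend to the domains of the operators.

\subsection{Magnetic translations and equivariant unitaries}
Write $\gamma^*\mathbf A-\mathbf A=d\psi_\gamma$, with $\psi_\gamma$ vanishing at
a fixed base point. The unitaries
$T_\gamma u=(\gamma^{-1})^*(e^{-i\psi_\gamma}u)$ commute with $\nabla$, hence
with $H(\mu)$, and the multiplier is defined by
$T_\gamma T_{\gamma'}=\sigma(\gamma,\gamma')T_{\gamma\gamma'}$. On
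$\ell^2(\Gamma)$ put
\[
T^L_\gamma\delta_{\gamma'}=\bar\sigma(\gamma,\gamma')\delta_{\gamma\gamma'},
\qquad (T^R_\gamma f)(\gamma')=\sigma(\gamma',\gamma)f(\gamma'\gamma).
\]
These two families commute with each other, by the cocycle identity for
$\sigma$. The first generates $C^*_r(\Gamma,\bar\sigma)$.

Fix $r>0$ so small that the translates of the closed coordinate balls
$O_j=\{|x|\le r\}$ around the $\bar x_j$ are pairwise disjoint and do not cover
$\M$. Choose a bounded Borel set $\F\supset\bigcup_jO_j$ that meets each orbit
exactly once. Every unitary $\theta:L^2(\F,\tE)\to\fH_K$ gives a unitary
\[
U_\theta:\fH\to\ell^2(\Gamma)\otimes\fH_K,\qquad
U_\theta u=\sum_\gamma\delta_\gamma\otimes\theta\big((T_\gamma u)|_\F\big).
\]
It is \emph{$(\Gamma,\sigma)$-equivariant}, that is,
$U_\theta T_\gamma=(T^R_\gamma\otimes\id)U_\theta$.

\subsection{A weighted $\ell^1$ algebra}
Write vectors of $\ell^2(\Gamma)\otimes\fH_K$ as
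$f=\sum\delta_\gamma\otimes f_\gamma$. If a bounded operator $X$ commutes with
all $T^R_\gamma\otimes\id$, define its \emph{coefficients} by
$X(\gamma)v=(X(\delta_e\otimes v))_\gamma$, so that $\|X(\gamma)\|\le\|X\|$. When
their norms are summable,
\begin{equation}\label{e:series}
X=\sum_\gamma T^L_\gamma\otimes X(\gamma),
\end{equation}
because both sides commute with the $T^R_\gamma\otimes\id$ and agree on
$\delta_e\otimes\fH_K$.

Let $\ell$ be the word length for a finite symmetric generating set of $\Gamma$,
and fix $\beta>0$ with $\sum_\gamma e^{-\beta\ell(\gamma)}<\infty$. Let $\A$
consist of the operators $X$ as above for which
\[
\|X\|_\A=\sum_\gamma e^{3\beta\ell(\gamma)}\|X(\gamma)\|<\infty .
\]
Since $\ell$ is subadditive and symmetric, \eqref{e:series} shows that $\A$ is a
unital Banach $*$-algebra, with $\|X\|\le\|X\|_\A$ and
$\|\id\otimes Y\|_\A=\|Y\|$. It also shows that an element of $\A$ with compact
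coefficients belongs to $\fA$.

\section{Norm resolvent approximation and equivalence of spectral projections}

We first recall why close operators have equivalent spectral projections. Then
we prove \eqref{e:key} and deduce Theorem~\ref{t:gaps} and the first part of
Theorem~\ref{t:main}.

\subsection{A general lemma on equivalence of projections}

\begin{lemma}\label{l:kato}
Let $R,R_0\in\A$ be self-adjoint, and let $\mathcal C\subset\C$ be a circle on
which $\|(z-R_0)^{-1}\|_\A\le L$. Suppose that $\varepsilon=\|R-R_0\|_\A$ is
small enough in terms of $L$ and $\mathcal C$. Then $\mathcal C$ misses
$\spec R$, and the spectral projections $P,P_0$ of $R,R_0$ for the interior of
$\mathcal C$ satisfy $W^*W=P_0$, $WW^*=P$ for some $W\in\A$.
\end{lemma}

\begin{proof}
If $2L\varepsilon\le1$, the Neumann series inverts $z-R$ in $\A$ for
$z\in\mathcal C$, and $\|(z-R)^{-1}-(z-R_0)^{-1}\|_\A\le2L^2\varepsilon$.
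Integrating over $\mathcal C$, we get $P,P_0\in\A$ and, for small $\varepsilon$,
$\|P-P_0\|_\A<1$. The element $S=1-(P-P_0)^2$ satisfies
\[
SP=PS=PP_0P,\qquad SP_0=P_0S=P_0PP_0 .
\]
The binomial series defines a self-adjoint $S^{-1/2}\in\A$ commuting with $P$
and $P_0$. Take $W=S^{-1/2}PP_0$.
\end{proof}

\subsection{The model operator}
Write $v'$ and $v''$ for the arrays of first and second derivatives of $v$. We
need the usual a priori estimate for an oscillator.

\begin{lemma}\label{l:osc}
For $v\in C_c^\infty(\R^n,\C^k)$,
\[
\mu\|v''\|+\mu^{1/2}\|v'\|+\|v\|+\mu^{-1}\big\||x|^2v\big\|\le C\|K_j(\mu)v\| .
\]
\end{lemma}

\begin{proof}
By a dilation and a fixed linear change of variables, we may assume that $\mu=1$
and that the second order part is $\Lambda=-\sum\partial_p^2$. The Morse
condition gives $V_j\ge c|x|^2$, and the matrices $\partial_p^2V_j$ are
constant. Integrating by parts,
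\[
2\re\,(\Lambda v,V_jv)
=\sum_p\big(2(V_j\partial_pv,\partial_pv)-((\partial_p^2V_j)v,v)\big)\ge-C\|v\|^2 .
\]
As $\|v\|\le\|K_j(1)v\|$, it follows that
$\|\Lambda v\|^2+\|V_jv\|^2\le C\|K_j(1)v\|^2$. Finally,
$|V_jv|\ge c|x|^2|v|$, and $\|v''\|+\|v'\|\le C(\|\Lambda v\|+\|v\|)$ by
Plancherel's theorem.
\end{proof}

\subsection{Comparison of the resolvents}
Define a unitary $\theta_0:L^2(\F,\tE)\to\fH_K$ as follows. A section $u$
supported in $O_j$ goes to $\det(g_{pq})^{1/4}u$, written in the chosen
coordinates and frame, in the $j$th summand. On the orthogonal complement of
these sections, take any unitary onto $L^2(\{|x|>r\},\C^k)^N$; both spaces are
separable and infinite-dimensional. Identify $\fH$ with
$\ell^2(\Gamma)\otimes\fH_K$ by $U_0=U_{\theta_0}$, and write
\[
H=H(\mu),\qquad H_0=\id\otimes K(\mu),\qquad R=H^{-1},\qquad R_0=H_0^{-1}.
\]

\begin{prop}\label{p:norm}
$\|R-R_0\|\le C\mu^{1/2}$.
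\end{prop}

\begin{proof}
Let $\rho=\min(|x|,r)$ act by multiplication on each copy of $L^2(\R^n,\C^k)$.
Since it is constant for $|x|\ge r$, it also acts on $\fH$ as a multiplication,
by the invariant function equal to $|x|$ on each $O_j$ and to $r$ on the rest of
$\F$. By the Morse condition and compactness of $M$, we have $V\ge c\rho^2$ and
$V_j\ge c\rho^2$. Thus $w=\rho+\mu^{1/2}$ satisfies $w^2\le C\mu H$ and
$w^2\le C\mu H_0$ as forms, whence
\begin{equation}\label{e:w}
\|Rw\|=\|wR\|\le C\mu^{1/2},\qquad \|wR_0\|\le C\mu^{1/2}.
\end{equation}

Fix a real $\chi\in C_c^\infty(\{|x|<r\})$ equal to $1$ near $0$. Let $v$ be a
finite sum $\sum\delta_\gamma\otimes v_\gamma$ with $v_\gamma\in C_c^\infty$.
Then $\chi v$ is a smooth compactly supported section on $\M$, and
\begin{equation}\label{e:gre}
(\chi R_0-R\chi)H_0v=R\,(H\chi-\chi H_0)v .
\end{equation}
Because $H$ is local and commutes with the $T_\gamma$, the operator
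$H\chi-\chi H_0$ acts on the $j$th component of every $v_\gamma$ by the same
expression,
\[
-\mu\chi\sum_{p,q}\big(g^{pq}(x)-g^{pq}(0)\big)\partial_p\partial_q+\mu Q_j
+\chi\big(B(x)-B(0)\big)+\mu^{-1}\chi\,(V-V_j).
\]
Here $Q_j$ is a first order operator, independent of $\mu$, with smooth
compactly supported coefficients. It collects the terms coming from the
connection, the derivatives of the metric and the derivatives of $\chi$. By
Taylor's formula, the three differences are $O(|x|)$, $O(|x|)$ and $O(|x|^3)$.
So, pointwise in each component,
\[
|(H\chi-\chi H_0)v|\le
Cw\big(\mu|v''|+\mu^{1/2}|v'|+|v|+\mu^{-1}|x|^2|v|\big).
\]
Lemma~\ref{l:osc} now gives $\|w^{-1}(H\chi-\chi H_0)v\|\le C\|H_0v\|$. The
vectors $H_0v$ are dense, by essential self-adjointness. Hence \eqref{e:w} and
\eqref{e:gre} imply $\|\chi R_0-R\chi\|\le C\mu^{1/2}$. Finally,
\[
R-R_0=R(1-\chi)-(1-\chi)R_0-(\chi R_0-R\chi),
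\]
and the first two terms are $O(\mu^{1/2})$ by \eqref{e:w}, since
$|1-\chi|\le Cw$.
\end{proof}

\begin{prop}\label{p:A}
For small $\mu$, we have $R\in\A$ and $\|R-R_0\|_\A\le C\mu^{1/2}$.
\end{prop}

\begin{proof}
Fix $\gamma$, and put $d_\gamma=\dist(\F,\gamma^{-1}\F)$ and
$\phi=\mu^{-1/2}\min(\dist(\cdot,\F),d_\gamma)$. Let $f\in\fH$ vanish outside
$\F$. Since $\mu|d\phi|^2\le1$ and $\phi=0$ on $\F$, inequality \eqref{e:agmon}
for $u=Rf$ gives $\|e^\phi Rf\|^2\le(f,Rf)\le\|f\|^2$. On $\gamma^{-1}\F$ we have
$\phi=\mu^{-1/2}d_\gamma$, and therefore
\[
\|R(\gamma)\|=\|1_{\gamma^{-1}\F}\,R\,1_\F\|\le e^{-d_\gamma/\sqrt\mu}.
\]
By the \v Svarc--Milnor lemma \cite[Proposition I.8.19]{BH}, an orbit map
$\Gamma\to\M$ is a quasi-isometry. So $d_\gamma\ge c\,\ell(\gamma)$ outside a
finite set $\Gamma_0\ni e$. We use Proposition~\ref{p:norm} for
$\gamma\in\Gamma_0$, and the last estimate, together with $R_0(\gamma)=0$, for
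the other $\gamma$:
\[
\|R-R_0\|_\A\le C\mu^{1/2}+\sum_{\gamma\ne e}e^{(3\beta-c/\sqrt\mu)\ell(\gamma)}.
\]
Once $c/\sqrt\mu\ge4\beta$, the sum is at most
$e^{4\beta-c/\sqrt\mu}\sum_\gamma e^{-\beta\ell(\gamma)}=O(\mu^{1/2})$.
\end{proof}

\subsection{Spectral gaps and equivalence in the $C^*$-algebra}

\begin{proof}[Proof of Theorem~\ref{t:gaps}]
The set $\spec R_0=\{0\}\cup(\spec K)^{-1}$ does not depend on $\mu$. As $R$ and
$R_0$ are self-adjoint, its Hausdorff distance from $\spec R$ is at most
$\|R-R_0\|\le C\mu^{1/2}$. So, for small $\mu$, the compact set
$\{1/t:t\in[a,b],\ t\ge2\}$ misses $\spec R$, which is the first assertion. Also,
each eigenvalue of $K$ lies within $O(\mu^{1/2})$ of $\spec H(\mu)$. Hence any
given finite collection of gaps of $K$ yields as many distinct gaps of $H(\mu)$
for small $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
We prove this for $U=U_\theta$ with an arbitrary unitary $\theta$. If
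$\lambda<2$, both projections vanish and we put $W=0$. Otherwise let
$\mathcal C$ be the circle with diameter $[1/\lambda,1]$. On it,
$\|(z-R_0)^{-1}\|_\A=\|(z-K^{-1})^{-1}\|$ is bounded and independent of $\mu$.
By Proposition~\ref{p:A}, Lemma~\ref{l:kato} applies for small $\mu$. It gives
$W\in\A$ with $W^*W=\id\otimes E^0(\lambda)$ and $WW^*=U_0E(\lambda)U_0^*$.

Since $U_\theta=(\id\otimes\theta\theta_0^*)U_0$, the element
$W_\theta=(\id\otimes\theta\theta_0^*)W$ of $\A$ satisfies
\begin{equation}\label{e:W}
W_\theta^*W_\theta=\id\otimes E^0(\lambda),\qquad
W_\theta W_\theta^*=U_\theta E(\lambda)U_\theta^* .
\end{equation}
Its coefficients $W_\theta(\gamma)=W_\theta(\gamma)E^0(\lambda)$ have finite
rank. So $W_\theta\in\fA$, and both projections lie in $\fA$ and are equivalent
there. Their common class in $K_0(C^*_r(\Gamma,\bar\sigma))$ is
$\rank E^0(\lambda)\cdot[1]$, which vanishes in the reduced group.
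\end{proof}

\section{Equivalence of spectral projections in the smooth algebra}\label{s:smooth}

It remains to choose $\theta$ so that $W_\theta$ lies in the smooth algebra.
This is a question of regularity at fixed $\mu$, and constants may now depend on
$\mu$.

\subsection{The algebra $\B(\Gamma,\sigma)$}
Let $e_1,e_2,\dots$ be an orthonormal eigenbasis of $K$, with eigenvalues
$\lambda_1\le\lambda_2\le\cdots$. Define self-adjoint operators $\Delta$ in
$\fH_K$ and $D$ in $\ell^2(\Gamma)$ by $\Delta e_j=je_j$ and
$D\delta_\gamma=\ell(\gamma)\delta_\gamma$. Let $\tpa=[D\otimes\id,\,\cdot\,]$, a
closed derivation of the bounded operators on $\ell^2(\Gamma)\otimes\fH_K$. We
use the standard fact that $\mathcal D=\bigcap_m\Dom\tpa^m$ is a unital
$*$-algebra stable under holomorphic functional calculus
\cite[Theorem 1.2]{Ji}. (It is the algebra of norm smooth elements for
conjugation by $e^{itD}\otimes\id$.) Put
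\begin{gather*}
\mathcal I=\{X\in\mathcal D:\ \tpa^m(X)(\id\otimes\Delta)
\text{ is bounded for all }m\ge0\},\\
\B(\Gamma,\sigma)=\fA\cap\mathcal I\cap\mathcal I^* .
\end{gather*}
In \cite[Sections 3.1 and 4.2]{KMS} the boundedness condition is imposed on $X$
alone. We impose it on $X^*$ too, in order to have a $*$-algebra. Our algebra is
contained in theirs, so the equivalence proved below holds in both.

\begin{lemma}\label{l:crit}
Let $X\in\A\cap\fA$. Suppose that $f_e\in\Dom\Delta^2$ for every $f$ in the
range of $X$ or of $X^*$. Then $X\in\B(\Gamma,\sigma)$.
\end{lemma}

\begin{proof}
By the closed graph theorem, $f\mapsto\Delta^2(X^*f)_e$ is bounded. Taking
$f=\delta_\gamma\otimes v$, we get $\|\Delta^2X(\gamma)^*\|\le C$ uniformly in
$\gamma$. Since $\|\Delta y\|^2\le\|\Delta^2y\|\,\|y\|$,
\[
\|X(\gamma)\Delta\|=\|\Delta X(\gamma)^*\|\le C\|X(\gamma)\|^{1/2}
\le Ce^{-3\beta\ell(\gamma)/2}.
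\]
The $m$-fold commutator of $D$ with $T^L_\gamma$ sends $\delta_{\gamma'}$ to
$(\ell(\gamma\gamma')-\ell(\gamma'))^mT^L_\gamma\delta_{\gamma'}$, so its norm is
at most $\ell(\gamma)^m$. As $\tpa$ is closed, we may apply its powers to
\eqref{e:series} term by term. Thus $X\in\mathcal D$ and
\[
\|\tpa^m(X)(\id\otimes\Delta)\|\le
C\sum_\gamma\ell(\gamma)^me^{-3\beta\ell(\gamma)/2}<\infty .
\]
So $X\in\mathcal I$, and by symmetry $X^*\in\mathcal I$.
\end{proof}

\begin{lemma}
$\B(\Gamma,\sigma)$ is a smooth subalgebra of $\fA$.
\end{lemma}

\begin{proof}
By the Leibniz rule, $\mathcal I$ is a left ideal of $\mathcal D$, and so
$\mathcal I^*$ is a right ideal. Hence $\B(\Gamma,\sigma)$ is a $*$-algebra. By
Lemma~\ref{l:crit} it contains $T^L_\gamma\otimes Y$ for every finite matrix $Y$
in the basis $(e_j)$, so it is dense. Let $X\in\B(\Gamma,\sigma)$ and let $h$ be
holomorphic near $\spec X$. This spectrum contains $0$, as $\fA$ has no unit.
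Write $h(z)=h(0)+zh_1(z)$. Then $h_1(X)\in\mathcal D\cap(\fA+\C1)$, so
$h(X)-h(0)=h_1(X)X=Xh_1(X)$ lies in $\fA\cap\mathcal I\cap\mathcal I^*$.
\end{proof}

\subsection{The choice of $U$ and the end of the proof}

\begin{lemma}\label{l:eigen}
Every eigenfunction of $K(\mu)$ lies in $\Dom\Delta^2$.
\end{lemma}

\begin{proof}
Since $K\ge c(-\sum\partial_p^2+|x|^2)$, the min-max principle gives
$\lambda_j\ge cj^{1/n}$. So $\Dom\Delta^2$ contains $\Dom K^{2n}$, and with it
the Schwartz space. We recall why an eigenfunction $\psi$ of $K_j(\mu)$ is a
Schwartz function. Inequality \eqref{e:agmon} with $\phi=\min(|x|,t)$ gives
$\int(c|x|^2-C)e^{2\phi}|\psi|^2\le0$, with constants independent of $t$. Letting
$t\to\infty$, we get $e^{|x|}\psi\in L^2$. The potential is a polynomial, so the
constants in the interior elliptic estimates on unit balls grow polynomially
with the center. Hence all derivatives of $\psi$ decay exponentially.
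\end{proof}

\begin{lemma}\label{l:theta}
There is a unitary $\theta:L^2(\F,\tE)\to\fH_K$, independent of $\mu$ and
$\lambda$, such that $\theta(u|_\F)\in\Dom\Delta^2$ for every
$u\in C^\infty(\M,\tE)$.
\end{lemma}

\begin{proof}
Cover $\overline\F$ by finitely many coordinate cubes $(0,2\pi)^n$, each
relatively compact in a chart with a frame $s_1,\dots,s_k$ of $\tE$. Extend the
sections $e^{i\xi\cdot x}s_l$, $\xi\in\mathbb Z^n$, by zero outside their cubes,
restrict them to $\F$, and list them all in order of increasing $|\xi|$. The
Gram--Schmidt process, with dependent terms omitted, gives an orthonormal
sequence $(f_j)$.

By a partition of unity, a smooth $u$ agrees on $\F$ with a sum of smooth
sections compactly supported in the cubes. Truncating their Fourier series at
$|\xi|\le t$ uses $O(t^n)$ terms and leaves an $L^2$ error $O(t^{-p})$ for every
$p$. So the distance from $u|_\F$ to the span of $f_1,\dots,f_j$ is $O(j^{-p})$
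for every $p$. Thus $(f_j)$ is a basis, and the coefficients of $u|_\F$ in it
decrease rapidly. Put $\theta f_j=e_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Take $U=U_\theta$ with $\theta$ from Lemma~\ref{l:theta}, and let
$W_\theta\in\A\cap\fA$ be as in \eqref{e:W}. If $f$ is in the range of
$W_\theta^*$, then $f_e$ is in the range of $E^0(\lambda)$, so
$f_e\in\Dom\Delta^2$ by Lemma~\ref{l:eigen}. If $f$ is in the range of
$W_\theta$, then $f_e=\theta(u|_\F)$ with $u$ in the range of $E(\lambda)$. Such
a $u$ lies in the domain of every power of $H(\mu)$ and is smooth by elliptic
regularity, so again $f_e\in\Dom\Delta^2$. Lemma~\ref{l:crit} gives
$W_\theta\in\B(\Gamma,\sigma)$. By \eqref{e:W}, both projections lie in
$\B(\Gamma,\sigma)$ and are equivalent there.
\end{proof}

\begin{thebibliography}{KMS}

\bibitem[Ag]{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of
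second-order elliptic equations}, Math. Notes 29, Princeton Univ. Press, 1982.

\bibitem[BMS]{BMS} M. Braverman, O. Milatovic, M. Shubin, Essential
self-adjointness of Schr\"odinger-type operators on manifolds, \emph{Russian
Math. Surveys} \textbf{57} (2002), 641--692.

\bibitem[BH]{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem[CDS]{CDS} J.-M. Combes, P. Duclos, R. Seiler, Krein's formula and
one-dimensional multiple-well, \emph{J. Funct. Anal.} \textbf{52} (1983),
257--301.

\bibitem[CT]{CT} J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions
for multiparticle Schr\"odinger operators, \emph{Commun. Math. Phys.}
\textbf{34} (1973), 251--270.

\bibitem[CM]{CM} A. Connes, H. Moscovici, Cyclic cohomology, the Novikov
conjecture and hyperbolic groups, \emph{Topology} \textbf{29} (1990), 345--388.

\bibitem[HK]{HK} B. Helffer, Yu. Kordyukov, Semiclassical asymptotics and gaps
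in the spectra of periodic Schr\"odinger operators with magnetic wells,
arXiv:math/0601366.

\bibitem[HS]{HS} B. Helffer, J. Sj\"ostrand, Multiple wells in the semiclassical
limit I, \emph{Comm. Partial Differential Equations} \textbf{9} (1984),
337--408.

\bibitem[HiS]{HiS} P. Hislop, I. M. Sigal, \emph{Introduction to spectral
theory}, Appl. Math. Sci. 113, Springer, 1996.

\bibitem[Ji]{Ji} R. Ji, Smooth dense subalgebras of reduced group
$C^*$-algebras, Schwartz cohomology of groups, and cyclic cohomology, \emph{J.
Funct. Anal.} \textbf{107} (1992), 1--33.

\bibitem[Ka]{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd
ed., Springer, 1976.

\bibitem[KM]{KM} Yu. Kordyukov, V. Manuilov, A vanishing theorem in $K$-theory
for spectral projections of a non-periodic magnetic Schr\"odinger operator,
arXiv:2412.17746.

\bibitem[KMS]{KMS} Yu. Kordyukov, V. Mathai, M. Shubin, Equivalence of spectral
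projections in semiclassical limit and a vanishing theorem for higher traces in
$K$-theory, \emph{J. Reine Angew. Math.} \textbf{581} (2005), 193--236;
arXiv:math/0305189.

\bibitem[MS]{MS} V. Mathai, M. Shubin, Semiclassical asymptotics and gaps in the
spectra of magnetic Schr\"odinger operators, \emph{Geom. Dedicata} \textbf{91}
(2002), 155--173.

\bibitem[Mo]{Mo} O. Mohsen, Witten deformation using Lie groupoids,
arXiv:1903.11583.

\bibitem[NB]{NB} S. Nakamura, J. Bellissard, Low energy bands do not contribute
to quantum Hall effect, \emph{Commun. Math. Phys.} \textbf{131} (1990),
283--305.

\bibitem[Po]{Po} O. Post, \emph{Spectral analysis on graph-like spaces}, Lecture
Notes in Math. 2039, Springer, 2012.

\bibitem[SW]{SW} J. Shapiro, M. I. Weinstein, Tight-binding reduction and
topological equivalence in strong magnetic fields, arXiv:2010.12097.

\bibitem[Sh]{Sh} M. Shubin, Semiclassical asymptotics on covering manifolds and
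Morse inequalities, \emph{Geom. Funct. Anal.} \textbf{6} (1996), 370--409.

\bibitem[Si]{Si} B. Simon, Semiclassical analysis of low lying eigenvalues I.
Non-degenerate minima: asymptotic expansions, \emph{Ann. Inst. H. Poincar\'e
Sect. A} \textbf{38} (1983), 295--308.

\end{thebibliography}
\end{document}
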